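\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathbb{H}}
\newcommand{\Ph}{\mathbb{P}_H}
\newcommand{\Pa}{\mathbb{P}_A}
\newcommand{\Pm}{P_-}
\newcommand{\Pmb}{\overline{P}_-}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\Hh}{\dot H^{1/2}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\al}{\alpha}
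\newcommand{\ep}{\epsilon}
\newcommand{\ps}{\partial_s}
\newcommand{\pabs}{|\partial_\alpha|}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\Rl}{\operatorname{Re}}
\newcommand{\Ig}{\operatorname{Im}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}

\title[2D water waves, uniformly in gravity]{A short proof of uniform in gravity wellposedness for 2D water waves with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Agrawal's local wellposedness theorem for 2D water waves of infinite depth. The data may have corners and cusps, the gravity $g\geq 0$ is arbitrary, and the lower bound on the lifespan is scaling invariant and does not degenerate as $g\to0$. For $g>0$ the solution is unique, and it continues as long as a norm at the level of the velocity gradient stays bounded.

The proof uses a single energy estimate, for a real first order system satisfied by the curvature and the derivative of the stretching rate of the interface. The Taylor coefficient is placed as a weight in the double integral defining the $\dot H^{1/2}$ norm, so its material derivative has only to be bounded pointwise.
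\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider an ideal fluid of unit density in irrotational motion, filling a region $\Omega(t)\subset\mathbb{C}$ of infinite depth. There is vacuum above it and no surface tension, and gravity equals $-ig$ with $g\geq0$. The velocity $\vb$ and the pressure $P$ satisfy
\begin{equation}\label{eq:Euler}
\begin{aligned}
&\vb_t+(\vb\cdot\nabla)\vb=-ig-\nabla P,\quad \operatorname{div}\vb=\operatorname{curl}\vb=0 &&\text{in }\Omega(t),\\
&P=0,\quad \partial\Omega(t)\text{ moves with the fluid} &&\text{on }\partial\Omega(t),
\end{aligned}
\end{equation}
and $\vb\to0$, $\nabla P\to-ig$ at infinity.

For $g>0$, small solutions were constructed by Nalimov \cite{Na74}, Yosihara \cite{Yo82} and Craig \cite{Cr85}, and large ones by Wu \cite{Wu97}. Later developments include \cite{ChLi00,La05,ShZe08,AlBuZu14,HuIfTa16,AiIfTa26}. These works rely on a positive lower bound for the Taylor coefficient $-\partial P/\partial n$. There are two natural ways to lose such a bound. The coefficient vanishes at an acute corner of the interface, a regime treated by Kinsey and Wu \cite{KiWu18} and Wu \cite{Wu19}; see also \cite{Ag20,Ag21,CoEnGr21}. It also tends to $g$ at infinity, so the bound is lost as $g\to0$, even for smooth data. Agrawal \cite{Ag23} overcame both degeneracies at once. His theorem involves an energy $\Ec$, which is finite for acute corners and cusps and is increasing in $g$, and a quantity $B$, which scales like $\nm{\nabla\vb}_\infty$.

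\begin{theorem}[Informal; {\cite[Theorem 1.1]{Ag23}}]\label{thm:intro}
For every $g\geq0$, data of finite energy give rise to a solution of \eqref{eq:Euler} that lives for a time $T\gtrsim\Ec(0)^{-1/2}$. When $g>0$ this solution is unique, and it can be continued as long as $B$ stays bounded.
\end{theorem}

The purpose of this paper is to give a simpler proof of this result in its precise form \cite[Theorem 3.3]{Ag23}, which is Theorem \ref{thm:main} below. The hypotheses, the class of solutions and the conclusions are unchanged.

The proof in \cite{Ag23} derives two equations of second order in time, with one energy for each. The two energy estimates rest on thirty preliminary estimates, several of them taken from \cite{Ag21}. The blow up criterion then needs a term by term passage to the limit in the lower energy. Here there is one energy, and its estimate is proved from scratch in \S\S\ref{sec:eq}--\ref{sec:close}. We quote only Calder\'on's first commutator estimate and Wu's continuation and stability theorems for smooth solutions with fixed $g>0$. These are also used in \cite{Ag23}. The two differential inequalities of \cite[Theorem 3.1]{Ag23} are not needed and are not reproved; Theorem \ref{thm:apriori} takes their place. We do not discuss the results of \cite{Ag23} on bounded domains.

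\medskip
\noindent\textbf{The energy and the main ideas.}
Let $\al$ be the conformal parameter of the interface, $W$ the reciprocal of the derivative of the Riemann map, and $D_t$ the material derivative. The Taylor coefficient is $A|W|$, where $A\geq g$ is given by \eqref{eq:coeff}. Put $a=A|W|^2$. Three observations shorten the argument.

\begin{enumerate}[leftmargin=*]
\item \emph{A real first order system.} Let $\kappa$ be the curvature, and $r$ the arclength derivative of the rate at which the interface stretches. Up to lower order terms,
\[
D_t(a\kappa_\al)=-a\pabs r,\qquad D_tr=a\kappa_\al .
\]
The terms with the most derivatives on the pressure or on the conformal velocity do not occur in this system. No second time derivative is taken.

\item \emph{The position of the weight.} The energies in \cite{Ag23} contain norms of the form $\nm{\sqrt A\,W\phi}_{\Hh}$. Differentiating them in time calls for a weighted $L^2$ bound on $A^{-1/2}\partial_\al D_tA$, which is the longest estimate of that paper. We use instead
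\[
\int |a\kappa_\al|^2\,d\al+\frac1{2\pi}\iint a(\al)\,\frac{|r(\al)-r(\beta)|^2}{(\al-\beta)^2}\,d\al\,d\beta .
\]
The second term is linear and monotone in $a$. Hence the pointwise bound $|D_ta|\lesssim Ba$ is all that is needed of $D_ta$.

\item \emph{One level of regularity is enough.} The growth of this energy is controlled by the energy itself and by two lower norms, whose time derivatives are estimated directly. This gives the lifespan. For $g>0$, interpolation makes the estimate linear once $B$ is bounded. Finally, up to a lower order error the energy is a norm of holomorphic functions. That norm decreases under regularization and is lower semicontinuous by Fatou's lemma, which carries the blow up criterion over to singular solutions.
\end{enumerate}

Several ingredients are borrowed. The bounds $|D_tA|\lesssim BA$ and $\nm{W\partial_\al\sqrt A}_2\lesssim B$ are due to Agrawal \cite[\S4.3]{Ag23}. We reprove both, and for the first we follow his argument in condensed form. Restarting the regularized flow on short intervals is also his idea. Recovering a real function from its antiholomorphic part is a device of \cite{Wu97,KiWu18}, and regularization by vertical translation comes from \cite{Wu19}. The tangent angle and the curvature have long served as unknowns in the nondegenerate problem \cite{AmMa05,ChLi00,ShZe08}, and the former influenced the choice of variables in \cite{Ag21}.

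Section \ref{sec:notation} sets up the equations and Section \ref{sec:results} states the results. The proofs are in Section \ref{sec:proof}. The standard inequalities we use are listed in Section \ref{sec:appendix}.

\section{Notation, preliminaries and equations of motion}\label{sec:notation}

\subsection{Notation}

The constants in $\lesssim$ and $O(\cdot)$ are universal. The symbol $O_2(M)$ stands for a function whose $L^2(\R)$ norm is $O(M)$. A prime denotes $\partial_\al$, or the complex derivative of a holomorphic function on $\Pm=\{z=x+iy:y<0\}$. Let
\[
\Hil\phi(\al)=\frac1{i\pi}\,\mathrm{p.v.}\!\int\frac{\phi(\beta)}{\al-\beta}\,d\beta,\qquad
\Ph=\frac{1+\Hil}2,\qquad \Pa=\frac{1-\Hil}2,\qquad \pabs=i\Hil\partial_\al .
\]
We call $\phi\in L^2(\R)$ \emph{holomorphic} if $\Pa\phi=0$, and we then identify it with its holomorphic extension to $\Pm$. For such functions $\pabs\phi=i\phi'$. Difference quotients are written
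\[
\delta\phi=\delta\phi(\al,\beta)=\frac{\phi(\al)-\phi(\beta)}{\al-\beta}.
\]
They satisfy
\begin{equation}\label{eq:delta}
\begin{gathered}
\delta(m\phi)=m(\al)\,\delta\phi+\phi(\beta)\,\delta m,\\
\nm{\phi}_{\Hh}^2=\frac1{2\pi}\iint|\delta\phi|^2\,d\al\,d\beta,\qquad
\pabs\phi=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\delta\phi}{\al-\beta}\,d\beta .
\end{gathered}
\end{equation}

\subsection{The equations in conformal coordinates}

Let $\Psi(\cdot,t):\Pm\to\Omega(t)$ be the Riemann map, and set $U=\bar\vb\circ\Psi$, $W=1/\Psi'$ and $\Pf=P\circ\Psi$. In the notation of \cite{Wu19,Ag23}, the boundary values of $U$ and $W$ are $\bar Z_t$ and $1/Z_{,\al'}$. Problem \eqref{eq:Euler} becomes
\begin{equation}\label{eq:Riem}
\begin{aligned}
&U_t+W(\bar U-\Psi_t)U'=ig-2W\partial_z\Pf,\quad \Delta\Pf=-2|U'|^2 &&\text{in }\Pm,\\
&\Pf=0,\quad \Ig\big(W(\bar U-\Psi_t)\big)=0 &&\text{on }\R,\\
&(U,\Psi_t,\Psi',2\partial_z\Pf)\to(0,0,1,ig) &&\text{as }z\to\infty,
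\end{aligned}
\end{equation}
with $U$ and $\Psi$ holomorphic. As in \cite{Ag23}, we do not require $\Psi$ to be injective.

A \emph{state} is a pair $u=(U,W)$ such that $U$ and $W-1$ are holomorphic and belong to $H^1(\R)$, and $W$ has no zero in $\Pm$. We write $\nm{u}_{H^1}=\nm{U}_{H^1}+\nm{W-1}_{H^1}$. The state is \emph{smooth} if $U,W-1\in H^k(\R)$ for all $k$ and $W$ has no zero on $\R$. For every state and every $\ep>0$, the \emph{shift} $u^\ep=u(\cdot-i\ep)$ is smooth.

\subsection{The system on the boundary}

To a state we attach the real functions
\begin{equation}\label{eq:coeff}
b=2\Rl\Ph(U\bar W),\qquad A=g+\frac1{2\pi}\int|\delta U|^2\,d\beta .
\end{equation}
With $D_t=\partial_t+b\partial_\al$, the equations on the boundary are \cite{Wu97,Wu19}
\begin{equation}\label{eq:system}
D_tU=ig-iAW,\qquad D_tW=W(b'-W\bar U'),\qquad D_t\Psi=\bar U .
\end{equation}
A \emph{smooth solution} is a solution of \eqref{eq:system} through smooth states, with $U$ and $W-1$ of class $C^1$ in time with values in every $H^k$. The letter $h$ denotes the flow of $b$, so $\partial_th=b\circ h$. The system is invariant under time reversal $(U,W)(t)\mapsto(-U,W)(-t)$, and for $\mu,\nu>0$ under
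\begin{equation}\label{eq:scaling}
(U,W)(\al,t)\mapsto(\nu\mu^{-1}U,\,W)(\mu\al,\nu t),\qquad g\mapsto\nu^2\mu^{-1}g .
\end{equation}

By \eqref{eq:delta} we have $A-g=\Rl(\bar U\pabs U)-\frac12\pabs|U|^2$. Since $\pabs U=iU'$, this reads
\begin{equation}\label{eq:Aformula}
A=g+i\bar UU'-iQ',\qquad\text{where } Q=\Ph|U|^2 .
\end{equation}
Put $\xi=\Ph(\bar UW-U\bar W)$, so that $b=\bar UW-\xi$ on $\R$. A smooth solution therefore satisfies
\begin{equation}\label{eq:holo}
\Psi_t=\xi/W,\qquad U_t=\xi U'+ig-W(ig+Q') .
\end{equation}
All terms are holomorphic, so \eqref{eq:holo} holds in $\Pm$. Define
\begin{equation}\label{eq:pressure}
\Pf=-gy+\Rl Q-\tfrac12|U|^2 .
\end{equation}
Then $\Pf=0$ on $\R$ and $2\partial_z\Pf=ig+Q'-\bar UU'$. Thus \eqref{eq:holo} implies the first two lines of \eqref{eq:Riem}.

\section{Main results}\label{sec:results}

For a smooth state let $D=W\partial_\al$, $\ps=|W|\partial_\al$, $a=A|W|^2$ and
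\begin{equation}\label{eq:bracket}
\langle\phi,\psi\rangle=\frac1{2\pi}\iint a(\al)\,\delta\phi\,\overline{\delta\psi}\,d\al\,d\beta,\qquad [\phi]=\langle\phi,\phi\rangle^{1/2}.
\end{equation}
The basic functions are
\[
w=DU,\qquad f=D^2U,\qquad \kappa=\Ig\frac{\bar WW'}{|W|},\qquad r=\Rl\ps(\bar WU').
\]
Here $\ps$ is the arclength derivative and $\kappa$ is the curvature, up to sign. We measure them by
\begin{align*}
\rho^2&=\nm{U'}_2^2+g, &
B^2&=\nm{w}_\infty^2+\nm{w}_{\Hh}^2+\rho^2\nm{W'}_2^2,\\
X^2&=\rho^2\big(\nm{aW''}_2^2+[f]^2\big), &
\Xt^2&=2\rho^2\big(\nm{a\kappa'}_2^2+[r]^2\big),\\
F&=\rho\nm{f}_2, &
S&=B^2+F+(BX)^{1/2}.
\end{align*}
The quantity $B$ is comparable, with universal constants, to the one in \cite{Ag23}. Under \eqref{eq:scaling}, each of $B$, $F^{1/2}$, $S^{1/2}$, $X^{1/3}$ and $\Xt^{1/3}$ is multiplied by $\nu$, and $\rho^2$ is multiplied by $\nu^2\mu^{-1}$.

\begin{theorem}\label{thm:apriori}
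Along a smooth solution with $g\geq0$ and $\rho>0$ we have $|\Xt-X|\lesssim BS$. Moreover, for almost every $t$,
\[
\Big|\frac{d\rho}{dt}\Big|\lesssim B\rho,\qquad
\Big|\frac{dB}{dt}\Big|\lesssim S,\qquad
\Big|\frac{dF}{dt}\Big|\lesssim X+BS,\qquad
\Big|\frac{d\Xt}{dt}\Big|\lesssim S^2 .
\]
\end{theorem}

These inequalities are invariant under all the scalings \eqref{eq:scaling}, and their constants do not depend on $g$.

The energy of \cite{Ag23} is $\Ec=(\Ec_1^3+\Ec_2^{3/2}+\Ec_3)^{1/3}$, where
\[
\Ec_1=\rho^2\nm{W'}_2^2,\qquad
\Ec_2=\rho^2\nm{f}_2^2+\rho^4\nm{DW}_{\Hh}^2,\qquad
\Ec_3=\rho^6\nm{D^2W}_2^2+\rho^4\nm{Wf}_{\Hh}^2 .
\]
Only holomorphic functions occur in $\rho$, $B$ and $\Ec$. For a state that is not smooth, each norm is understood as a supremum over horizontal lines in $\Pm$. Equivalently, it is the increasing limit of its values at $u^\ep$ as $\ep\downarrow0$.

\medskip
\noindent\emph{Initial data.} We are given holomorphic functions $U_0,\Psi_0$ on $\Pm$ such that $u_0=(U_0,1/\Psi_0')$ is a state with $\Ec(0)<\infty$, and $\Psi_0$ is continuous on $\Pmb$. The last condition is implicit in \cite{Ag23}, since it is required of a solution at $t=0$. The initial pressure is determined by \eqref{eq:Riem} and equals \eqref{eq:pressure}.

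\medskip
The notion of solution and the class $\SA$ of smoothly approximable solutions are those of \cite{Ag23}. They are recalled in Definitions \ref{def:solution} and \ref{def:SA}.

\begin{theorem}\label{thm:main}
There is a universal $c>0$ such that the following holds for all $g\geq0$ and all initial data as above.
\begin{enumerate}[leftmargin=*]
\item Problem \eqref{eq:Riem} has a solution on $[0,T]$ with $T\geq c\,\Ec(0)^{-1/2}$. If $\Ec(0)=0$, then $T$ is arbitrary.
\item If $g>0$, there is exactly one solution on $[0,T]$ in the class $\SA$, and it satisfies $\sup_{[0,T]}\Ec<\infty$.
\item If $g>0$ and the maximal time of existence $T^*$ in $\SA$ is finite, then
\[
\limsup_{t\to T^*}B(t)=\infty .
\]
\end{enumerate}
\end{theorem}

\section{Proof of the main results}\label{sec:proof}

In \S\S\ref{sec:eq}--\ref{sec:close} we work with a smooth solution for which $\rho>0$. In particular $A>0$ everywhere.

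\subsection{The main equations}\label{sec:eq}

Set
\[
\omega=\frac W{|W|},\quad v=\bar WU',\quad \zeta=\ps v,\quad \tau=A|W|,\quad \lambda=\ps\tau,\quad K=a\kappa' .
\]
Thus $r=\Rl\zeta$, and $\tau$ is the Taylor coefficient. We have $D=\omega\ps$, $\ps\omega=i\kappa\omega$ and $|\kappa|\leq|W'|$. Consequently
\begin{equation}\label{eq:static}
w=\omega^2v,\qquad f=\omega^3(\zeta+2i\kappa v),\qquad K=\Ig(\bar\omega aW'')+O(\tau|W'|^2).
\end{equation}
The second equation of \eqref{eq:system} says $D_tW=W(b'-\bar v)$. It gives $D_t\arg W=\Ig v$ and
\[
[D_t,\partial_\al]=-b'\partial_\al,\qquad [D_t,\ps]=-(\Rl v)\ps,\qquad [D_t,D]=-\bar vD .
\]
Apply $D$ to $D_tU=ig-i\tau\omega$, and then use $v=\bar\omega^2w$. This yields
\begin{equation}\label{eq:w}
D_tw=\omega^2(\tau\kappa-i\lambda-|v|^2),\qquad D_tv=\tau\kappa-i\lambda-v^2 .
\end{equation}
Applying $\ps$ to the equations for $\arg W$ and $v$, we obtain the main equations
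\begin{align}
D_t\kappa&=\Ig\zeta-\kappa\Rl v,\label{eq:kappa}\\
D_t\zeta&=K+\lambda\kappa-i\ps\lambda-(2v+\Rl v)\zeta .\label{eq:zeta}
\end{align}
The term $i\ps\lambda$ is purely imaginary, so it is absent from the equation for $r$. For the lower norms we also differentiate the equations for $W$ and $w$:
\begin{align}
D_tW'&=Wb''+O\big(|\zeta|+|v||W'|\big),\label{eq:Wp}\\
D_tf&=-i\omega^3\ps\lambda+O\big(|K|+(|\lambda|+\tau|W'|+|v|^2)|W'|+|v||\zeta|\big).\label{eq:f}
\end{align}

\subsection{The coefficients and the weighted seminorm}

Write $\sigma=\sqrt a$.

\begin{lemma}\label{lem:coeff}
We have $A\leq\rho^2$ and
\[
\nm{b'}_\infty+\nm{\sigma'}_2\lesssim B,\qquad \nm{\tau'}_2\leq\nm{(AW)'}_2\lesssim\rho B,\qquad |D_ta|\lesssim Ba .
\]
\end{lemma}

\begin{proof}
The bound for $A$ is \eqref{eq:hardy}. Since $U'$ and $W'$ are holomorphic,
\[
b'=2\Rl\big(v+[\Ph,\bar W]U'+[\Ph,U]\bar W'\big),
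\]
and \eqref{eq:comm} gives $\nm{b'}_\infty\lesssim B$.

By \eqref{eq:coeff} and the Cauchy--Schwarz inequality, $|(\sqrt A)'|\lesssim\nm{\partial_\al\delta U}_{L^2(d\beta)}$. Also
\[
\partial_\al\delta U(\al,\beta)=\frac{U'(\al)-\delta U}{\al-\beta}=\int_0^1\theta\,(\delta U')\big(\al,\al+\theta(\beta-\al)\big)\,d\theta .
\]
Minkowski's inequality then gives $|(\sqrt A)'|\lesssim\nm{\delta U'}_{L^2(d\beta)}$. Now $W(\al)\delta U'=\delta w-U'(\beta)\delta W$, so \eqref{eq:hardy} implies
\[
\nm{W(\sqrt A)'}_2\lesssim\nm{w}_{\Hh}+\nm{U'}_2\nm{W'}_2\lesssim B .
\]
The bounds for $\sigma=\sqrt A|W|$, $AW$ and $\tau=|AW|$ follow from the product rule.

Since $|D_tW|\lesssim B|W|$, it remains to prove $|D_tA|\lesssim BA$. For any $\phi$,
\begin{equation}\label{eq:Dtdelta}
\big(\partial_t+b(\al)\partial_\al+b(\beta)\partial_\beta\big)\delta\phi=\delta(D_t\phi)-\delta b\,\delta\phi,\qquad |\delta b|\lesssim B .
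\end{equation}
Fix $\al$, and take all norms and projections in $\beta$. Then $\nm{\delta U}_2\lesssim\sqrt{A(\al)}$, and \eqref{eq:Dtdelta} gives
\[
|D_tA(\al)|\lesssim\sqrt{A(\al)}\,\nm{\delta(AW)}_2+BA(\al),\qquad \delta(AW)=A(\al)\delta W+W(\beta)\delta A .
\]
We have $\nm{A(\al)\delta W}_2\lesssim A(\al)\nm{W'}_2\leq B\sqrt{A(\al)}$. For the other term, \eqref{eq:Aformula} shows that
\[
\delta A=i\,\overline{\delta U}\,U'(\beta)+i\bar U(\al)\,\delta U'-i\,\delta Q' .
\]
The last two terms are holomorphic in $\beta$, and $\delta A$ is real. Hence $|\delta A|\leq2|\Pa(\overline{\delta U}\,U')|$. Commuting $W$ with $\Pa$ by \eqref{eq:comm},
\[
\nm{W\delta A}_2\lesssim\nm{\overline{\delta U}\,w}_2+\nm{W'}_2\nm{\overline{\delta U}\,U'}_1\lesssim B\nm{\delta U}_2\lesssim B\sqrt{A(\al)} .\qedhere
\]
\end{proof}

The next lemma contains all that we need to know about the form \eqref{eq:bracket}.

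\begin{lemma}\label{lem:seminorm}
Let $m$ be smooth and bounded, and let $\phi,\psi$ belong to every $H^k$. Then
\begin{gather}
\big\lVert\sigma(\al)\big(\delta(m\phi)-m(\al)\delta\phi\big)\big\rVert_{L^2(\R^2)}\lesssim\big(\nm{\sigma m'}_2+B\nm{m}_\infty\big)\nm{\phi}_2,\label{eq:N1}\\
\Big|\langle\phi,\psi\rangle-\int a\bar\psi\,\pabs\phi\,d\al\Big|\lesssim B[\phi]\,\nm{\psi}_2,\label{eq:N2}\\
[\phi]^2\lesssim\nm{\phi}_2\nm{a\phi'}_2+\big(B^2+\nm{a'}_\infty\big)\nm{\phi}_2^2 .\label{eq:N3}
\end{gather}
If $\phi$ is also $C^1$ in time with values in these spaces, then
\begin{equation}\label{eq:N4}
\ddt[\phi]^2=2\Rl\langle\phi,D_t\phi\rangle+O(B[\phi]^2).
\end{equation}
\end{lemma}

\begin{proof}
The function in \eqref{eq:N1} equals $\phi(\beta)\big(\delta(\sigma m)-m(\beta)\delta\sigma\big)$. Integrate first in $\al$, and use \eqref{eq:hardy} and $\nm{\sigma'}_2\lesssim B$.

For \eqref{eq:N2}, exchange $\al$ and $\beta$ in the part of $\langle\phi,\psi\rangle$ that contains $\bar\psi(\beta)$:
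\begin{align*}
\langle\phi,\psi\rangle&=\frac1{2\pi}\int\bar\psi(\al)\,\mathrm{p.v.}\!\int\big(a(\al)+a(\beta)\big)\frac{\delta\phi}{\al-\beta}\,d\beta\,d\al\\
&=\int a\bar\psi\,\pabs\phi\,d\al-\frac1{2\pi}\iint\bar\psi(\al)\,\delta a\,\delta\phi\,d\al\,d\beta .
\end{align*}
Here $\delta a=(\sigma(\al)+\sigma(\beta))\delta\sigma$. By the symmetry of $\delta\phi$, the $L^2(\R^2)$ norm of $(\sigma(\al)+\sigma(\beta))\delta\phi$ is $O([\phi])$. By \eqref{eq:hardy}, that of $\psi(\al)\delta\sigma$ is $O(B\nm{\psi}_2)$. This proves \eqref{eq:N2}.

Next, $\nm{a\pabs\phi}_2\lesssim\nm{a\phi'}_2+\nm{a'}_\infty\nm{\phi}_2$ by \eqref{eq:calderon}. So \eqref{eq:N3} follows from \eqref{eq:N2} with $\psi=\phi$. Finally, \eqref{eq:N4} follows from \eqref{eq:Dtdelta} and the bounds $|b'|\lesssim B$ and $|D_ta|\lesssim Ba$.
\end{proof}

The terms $Wb''$ and $\ps\lambda$ in \eqref{eq:Wp} and \eqref{eq:f} need not be computed, because they are determined by the other terms.

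\begin{lemma}\label{lem:real}
Suppose that $\phi$ is holomorphic at all times and $D_t\phi=m\chi'+R$, with $\chi$ real. Then
\[
\nm{m\chi'}_2+\nm{D_t\phi}_2\lesssim\nm{R}_2+B\nm{\phi}_2+\nm{m'}_2\nm{\chi}_\infty .
\]
\end{lemma}

\begin{proof}
Since $\chi$ is real, $|m\chi'|\leq2|m\Pa\chi'|$. Since $\phi_t$ and $\phi'$ are holomorphic, $\Pa D_t\phi=[\Pa,b]\phi'$. Therefore
\[
m\Pa\chi'=[m,\Pa]\chi'+[\Pa,b]\phi'-\Pa R,
\]
and \eqref{eq:calderon} applies to both commutators.
\end{proof}

\subsection{Quantities controlled by the energy}\label{sec:quant}

Fix a time. The scaling \eqref{eq:scaling} with $\nu=1$ leaves the assertions of Theorem \ref{thm:apriori} unchanged, so we may assume that $\rho=1$ at this time. Then
\[
A\leq1,\qquad \nm{W'}_2,\ \nm{\kappa}_2,\ \nm{v}_\infty\leq B,\qquad \nm{f}_2+\nm{\zeta}_2\lesssim S,
\]
the last by \eqref{eq:static}. We use $B^2\leq S$ and $B(X+BS)\leq2S^2$ without comment.

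\begin{enumerate}[leftmargin=*,label=\arabic*),itemsep=6pt]

\item\label{it:Wp} $\nm{D_tW'}_2\lesssim S$.

\noindent\emph{Proof.} Apply Lemma \ref{lem:real} to \eqref{eq:Wp}, with $m=W$ and $\chi=b'$.

\item\label{it:Y} Let $Y=\nm{\lambda}_\infty+\nm{\tau W'}_\infty$. Then
\[
Y\lesssim S,\qquad \nm{K}_2+\nm{\ps\lambda}_2+\nm{D_tf}_2\lesssim X+BS,\qquad \nm{(a\bar\omega^n)'}_\infty\lesssim S\quad(0\leq n\leq3).
\]
\emph{Proof.} By \eqref{eq:static}, $\nm{K}_2\lesssim X+BY$. Apply Lemma \ref{lem:real} to \eqref{eq:f}, with $m=-i\omega^3|W|$ and $\chi=\lambda$. As $|m'|\lesssim|W'|$, we get
\[
\nm{\ps\lambda}_2+\nm{D_tf}_2\lesssim X+BY+BS .
\]
Now use \eqref{eq:interp} for the functions $\lambda$ and $\tau W'$. After division by $|W|$ they become $\tau'$ and $AW'$, which are $O_2(B)$. Also $\ps(\tau W')=aW''+\lambda W'$. Hence
\[
Y^2\lesssim B(X+BY+BS)\lesssim S^2+SY,
\]
and so $Y\lesssim S$. The last bound follows from $a'=\lambda+\tau|W|'$ and $|a\omega'|\leq\tau|W'|$.

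\item\label{it:prod} $\nm{a(\kappa v)'}_2\lesssim S^2$, \ $[\kappa v]\lesssim BS$ \ and \ $[\lambda\kappa]\lesssim S^2$.

\noindent\emph{Proof.} We have $a(\kappa v)'=Kv+\tau\kappa\zeta$ and $a(\lambda\kappa)'=K\lambda+\tau\kappa\,\ps\lambda$. By \ref{it:Y}, these are $O_2(S^2)$ and $O_2(S(X+BS))$ respectively. Since $\nm{\kappa v}_2\leq B^2$ and $\nm{\lambda\kappa}_2\lesssim BS$, the claims follow from \eqref{eq:N3}.

\item\label{it:coerc} $\sqrt2\,\nm{K}_2=\nm{aW''}_2+O(BS)$, \ $\sqrt2\,[r]=[f]+O(BS)$ \ and \ $[\zeta]\lesssim X+BS$.

\noindent\emph{Proof.} By \eqref{eq:calderon} and \ref{it:Y},
\[
\Pa(\bar\omega aW'')=[\Pa,a\bar\omega]W''=O_2(BS).
\]
The first claim follows from \eqref{eq:static} and \eqref{eq:half}. Next, $\zeta=\bar\omega^3f-2i\kappa v$ and $\nm{\sigma\omega'}_2\leq B$. So \eqref{eq:N1} and \ref{it:prod} give
\[
\big\lVert\sigma(\al)\big(\delta\zeta-\bar\omega^3(\al)\,\delta f\big)\big\rVert_{L^2(\R^2)}\lesssim BS .
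\]
This proves the third claim. For fixed $\al$, the function $\bar\omega^3(\al)\delta f$ is holomorphic in $\beta$. Taking real parts and using \eqref{eq:half} in $\beta$ proves the second.

\item\label{it:hilb} $a\Ig\zeta'=-a\pabs r+O_2(S^2)$.

\noindent\emph{Proof.} The real part of $\pabs\zeta-i\zeta'=-2i\Pa\zeta'$ is $\pabs r+\Ig\zeta'=2\Ig\Pa\zeta'$. By \ref{it:Y} and \ref{it:prod} we have $a\zeta'=a\bar\omega^3f'+O_2(S^2)$. Since $f'$ is holomorphic,
\[
a\Pa\zeta'=[a,\Pa]\zeta'+[\Pa,a\bar\omega^3]f'+O_2(S^2).
\]
Both commutators are $O_2(S^2)$, by \eqref{eq:calderon} and \ref{it:Y}.
\end{enumerate}

\subsection{Closing the energy estimate}\label{sec:close}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
We keep the normalization $\rho=1$ at the time considered. The bound $|\Xt-X|\lesssim BS$ follows from \ref{it:coerc}. For any $\phi$,
\[
\ddt\nm{\phi}_2^2=2\Rl\int\bar\phi\,D_t\phi\,d\al+O(B\nm{\phi}_2^2).
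\]
As $D_tU'=-i(AW)'-b'U'=O_2(B)$, we obtain the bound for $d\rho/dt$. Hence differentiating a factor $\rho$ in any of our quantities costs a factor $O(B)$, which is acceptable. The bound for $dF/dt$ now follows from \ref{it:Y}.

For $B$ there are three terms. By \ref{it:Wp}, $|\ddt\nm{W'}_2|\lesssim S$. By \eqref{eq:w} and \ref{it:Y}, $|\ddt\nm{w}_\infty|\leq\nm{D_tw}_\infty\lesssim S$. Finally $\nm{w}_{\Hh}^2=\int iw'\bar w\,d\al$, and $D_tw/W=-i(AW)'-\bar vU'=O_2(B)$. Therefore
\[
\Big|\ddt\nm{w}_{\Hh}^2\Big|=2\Big|\Rl\int iw'\,\overline{D_tw}\,d\al\Big|\leq2\nm{f}_2\nm{D_tw/W}_2\lesssim BS .
\]
Thus $|\ddt B^2|\lesssim BS$, as required.

We turn to $\Xt$. Differentiating \eqref{eq:kappa} and using \ref{it:Y} and \ref{it:hilb},
\[
D_tK=\Big(\frac{D_ta}a-b'-\Rl v\Big)K-\tau\kappa r+a\Ig\zeta'=-a\pabs r+O_2(S^2).
\]
The real part of \eqref{eq:zeta} is
\[
D_tr=K+R,\qquad R=\lambda\kappa-\Rl\big((2v+\Rl v)\zeta\big).
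\]
We have $\nm{\sigma v'}_2\leq\nm{\zeta}_2\lesssim S$. So \eqref{eq:N1}, \ref{it:prod} and \ref{it:coerc} give
\[
[R]\lesssim[\lambda\kappa]+B[\zeta]+(S+B^2)\nm{\zeta}_2\lesssim S^2 .
\]
By \eqref{eq:N4}, and since $B\Xt\lesssim S^2$,
\[
\frac12\ddt\big(\nm{K}_2^2+[r]^2\big)=\langle r,K\rangle-\int aK\pabs r\,d\al+O(S^2\Xt).
\]
By \eqref{eq:N2}, the first two terms on the right add up to $O(B\Xt^2)$. Hence $|\ddt\Xt^2|\lesssim S^2\Xt$.
\end{proof}

\begin{rmk}\label{rmk:virial}
For smooth solutions, $B$ controls the growth of the energy uniformly in $g$. This will not be used, but it is the counterpart of \cite[Theorem 3.1]{Ag23}. Precisely, if $B\leq M$ on $[0,t]$, then
\[
(X+MF+M^3)(t)\leq Ce^{CMt}(X+MF+M^3)(0)
\]
with $C$ universal. To see this, let $V=\rho^2\int\kappa\Ig\zeta\,d\al=O(BS)$, and normalize $\rho=1$. Since $\zeta=\bar\omega^3Ww'-2i\kappa v$, \eqref{eq:calderon} gives $\Pa\zeta=O_2(B^2)$. So $\sqrt2\nm{\Ig\zeta}_2=F+O(B^2)$ by \eqref{eq:half}. Then \eqref{eq:kappa}, \eqref{eq:zeta} and \ref{it:Y} give $2\,dV/dt=F^2+O(BX+B^2S)$, whence $S^2\leq C\,dV/dt+C(BX+B^4)$. For suitable universal $C_1,C_2$, the function $\Xi=\Xt-C_1V+C_2(MF+M^3)$ is therefore comparable to $X+MF+M^3$ and satisfies $d\Xi/dt\lesssim M\Xi$.
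\end{rmk}

\subsection{Relations between the energies}

\begin{lemma}\label{lem:compare}
Every smooth state satisfies $B+F^{1/2}+X^{1/3}\lesssim\Ec^{1/2}$. If $g>0$ and $\gamma=\rho/\sqrt g$, then also
\begin{equation}\label{eq:tame}
S\lesssim B^2+(\gamma BX)^{1/2},\qquad \Ec^{3/2}\lesssim B^3+\gamma^2X .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\rho=1$. By \eqref{eq:interp}, applied to $w$ and to $DW$,
\[
B^2\leq2F+\nm{W'}_2^2,\qquad \nm{DW}_\infty^2+\nm{DW}_{\Hh}^2\leq2B\nm{D^2W}_2 .
\]
Since $D^2W=W^2W''+W'DW$, it follows that $\nm{D^2W}_2+B^3$ and $\nm{W^2W''}_2+B^3$ are comparable. By \eqref{eq:delta} and \eqref{eq:hardy}, for $m=W$ and for $m=\bar W$,
\[
\nm{mf}_{\Hh}=\Big(\frac1{2\pi}\iint|W(\al)|^2|\delta f|^2\,d\al\,d\beta\Big)^{1/2}+O(BF).
\]
Together with $a\leq|W|^2$, these facts give the first assertion.

If $g>0$, then $|W|^2\leq\gamma^2a$. Hence $\nm{D^2W}_2\lesssim\gamma^2X+B^3$ and $\nm{mf}_{\Hh}\lesssim\gamma X+BF$. Therefore
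\[
F^2=\int w'\,W\bar f\,d\al\leq\nm{w}_{\Hh}\nm{\bar Wf}_{\Hh}\lesssim\gamma BX+B^2F .
\]
This is the first inequality in \eqref{eq:tame}, since $\gamma\geq1$. The second follows from the bounds just obtained and Young's inequality.
\end{proof}

\begin{lemma}\label{lem:shift}
If $u$ is a smooth state, then none of $\rho,B,\Ec,X$ is larger at $u^\ep$ than at $u$. For a general state we may therefore define $X(u)=\lim_{\ep\downarrow0}X(u^\ep)$. If states $u_n$ converge to a state $u$ locally uniformly in $\Pm$, with $g$ fixed, then $N(u)\leq\liminf N(u_n)$ for $N=\rho,\Ec,X$.
\end{lemma}

\begin{proof}
On holomorphic functions the shift is convolution with the Poisson kernel. This settles the first claim for $\rho$, $B$ and $\Ec$. For $X$, substitute \eqref{eq:coeff} for each factor $A$. Then $X^2/\rho^2$ is a combination, with nonnegative coefficients, of the squared $L^2$ norms in all variables of
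\[
W^2W''(\al)\prod_{j=1}^k\delta U(\al,\beta_j)\quad(k=0,1,2),\qquad
W(\al)\,\delta f(\al,\beta)\prod_{j=1}^k\delta U(\al,\beta_j)\quad(k=0,1).
\]
These functions are holomorphic in each variable. Replacing $u$ by $u^\ep$ shifts every variable by $-i\ep$, which does not increase the norms.

For the last claim, fix $\ep>0$. All the integrands defining $N(u_n^\ep)$ converge pointwise. By Fatou's lemma, $N(u^\ep)\leq\liminf N(u_n^\ep)\leq\liminf N(u_n)$. Now let $\ep\to0$.
\end{proof}

Applying Lemma \ref{lem:compare} to shifts, we see that $X\lesssim\Ec^{3/2}$ and the second inequality of \eqref{eq:tame} hold for all states.

\subsection{Proof of Theorem \ref{thm:main}}

We first recall \cite[Definitions 4.3 and 4.5]{Ag23} in our notation.

\begin{definition}\label{def:solution}
A \emph{solution} on $[0,T]$ is a triple $(U,\Psi,\Pf)$ that satisfies \eqref{eq:Riem}, takes the given initial values, and has the following properties.
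\begin{enumerate}[leftmargin=*]
\item For each $t$, the pair $u(t)=(U,1/\Psi')(t)$ is a state, and $\sup_{[0,T]}\nm{u}_{H^1}<\infty$.
\item The functions $U,\Psi,\Pf,W,W\Psi_t$ are continuous on $\Pmb\times[0,T]$.
\item $U,\Psi\in C^1(\Pm\times(0,T))$, and $\Pf(\cdot,t)\in C^1(\Pm)$ for each $t$.
\end{enumerate}
\end{definition}

To compare two solutions $u_1,u_2$ with flows $h_1,h_2$, put $l=h_2\circ h_1^{-1}$ and
\begin{gather*}
\q=\big(U,\ ig-iAW,\ W-1,\ W\bar U',\ A-g,\ b'\big),\qquad \Hc=(\Hh)^3\times(L^2)^3,\\
\Fc(u_1,u_2)=\nm{\q_1-\q_2\circ l}_{\Hc}+\nm{l'-1}_2 .
\end{gather*}

\begin{definition}\label{def:SA}
Let $g>0$. A solution on $[0,T]$ belongs to $\SA$ if every $t_0\in[0,T]$ has a compact interval $I$, which is a neighborhood of $t_0$ in $[0,T]$, on which there are smooth solutions $u_n$ with gravity $g$ such that:
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item $\Ec(u_n)$ and $\nm{u_n}_{H^1}$ are bounded, uniformly in $n$ and $t\in I$;
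\item $(U_n,\Psi_n,\Pf_n,W_n)\to(U,\Psi,\Pf,W)$ locally uniformly on $\Pmb\times I$;
\item $\sup_I\Fc(u_n,u)\to0$, when the flows are normalized to agree at $t_0$.
\end{enumerate}
\end{definition}

Under (a) and (b), for each $t$ we have $b_n\rightharpoonup b$ in $H^1$ and $\q_n\rightharpoonup\q$ in $L^2$, by \eqref{eq:coeff} and \eqref{eq:Aformula}. The $b_n$ are uniformly Lipschitz by Lemmas \ref{lem:coeff} and \ref{lem:compare}. So $b$ has a flow $h$. With the normalization $h_n(\cdot,t_0)=h(\cdot,t_0)=\mathrm{id}$, the maps $h_n$ are uniformly bi-Lipschitz and converge to $h$ locally uniformly. Lemma \ref{lem:shift} shows that $\Ec$ is bounded along every solution in $\SA$.

We use the following results of Wu on smooth solutions.

\begin{theorem}[{\cite{Wu97}, \cite[Theorems 3.6 and 3.7]{Wu19}}]\label{thm:Wu}
Let $g>0$.
\begin{enumerate}[leftmargin=*]
\item Smooth data give rise to a unique smooth solution on a maximal interval $[0,T_s)$. If $T_s<\infty$, then $\Ec+\rho+\nm{W}_\infty$ is unbounded on $[0,T_s)$.
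\item Let $u_1,u_2$ be smooth solutions on a compact interval $I$, with $\Ec(u_j)+\nm{u_j}_{H^1}\leq L$ on $I$. If their flows agree at $t_0\in I$, then
\[
\sup_I\Fc(u_1,u_2)\leq C(L,g,|I|)\big(\Fc(u_1,u_2)+\nm{W_1-W_2}_\infty\big)(t_0).
\]
\end{enumerate}
\end{theorem}

Wu works with $g=1$ and forward in time, to which one reduces by \eqref{eq:scaling} and time reversal. Her energy consists of the squares of $\nm{U'}_2$, $\nm{W'}_2$, $\nm{w}_{\Hh}$, $\nm{f}_2$, $\nm{D^2W}_2$, $\nm{Wf}_{\Hh}$ and $|W(0)|$. For fixed $g>0$ it is bounded in terms of $\Ec+\rho+\nm{W}_\infty$.

The term $\nm{W_1-W_2}_\infty$ will be harmless. Indeed, a sequence that is bounded in $H^1$ and tends to zero in $\Hh$ tends to zero uniformly. To see this, split the Fourier integral at the frequencies $1/R$ and $R$, with $R$ large.

\begin{cor}\label{cor:life}
Let $g>0$. A smooth solution continues as long as $B$ and $X$ stay bounded. It exists on $[0,c\,\Ec(0)^{-1/2}]$, with $c$ universal, and there $B+X^{1/3}\lesssim\Ec(0)^{1/2}$.
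\end{cor}

\begin{proof}
If $B$ is bounded on a finite interval, then so are $\rho$ and $\nm{W}_\infty$, because $|d\rho/dt|\lesssim B\rho$ and $|D_tW|\lesssim B|W|$. The first claim thus follows from \eqref{eq:tame} and Theorem \ref{thm:Wu}(1).

Let $G^6=B^6+F^3+\Xt^2$. From $|\Xt-X|\lesssim BS$ and Young's inequality, $G$ is comparable to $B+F^{1/2}+X^{1/3}$. In particular $S\lesssim G^2$. Theorem \ref{thm:apriori} gives $\ddt G^6\lesssim G^7$, and Lemma \ref{lem:compare} gives $G(0)\lesssim\Ec(0)^{1/2}$. The second claim follows.
\end{proof}

\begin{prop}\label{prop:limit}
Let $(U_0,\Psi_0)$ be initial data with gravity $g\geq0$ and $\rho(0)>0$. Let $g_n>0$ tend to $g$. Suppose that the smooth solutions $u_n$ with gravity $g_n$ and data $(U_0,\Psi_0)(\cdot-i/n)$ exist on $[0,T]$, with $B$ and $X$ uniformly bounded. Then a subsequence converges as in Definition \ref{def:SA}(b) to a solution with data $(U_0,\Psi_0)$. If $g_n=g$ for all $n$, this solution belongs to $\SA$.
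\end{prop}

\begin{proof}
\textbf{Step 1: uniform bounds.} Since $B$ is bounded, so are $\rho_n$, $1/\rho_n$ and $\nm{W_n}_\infty$. Hence so are $\nm{U_n'}_2$ and $\nm{W_n'}_2$. By \eqref{eq:coeff} and \eqref{eq:Aformula},
\[
\nm{A_n-g_n}_2+\nm{b_n}_{H^1}\leq C(1+\nm{U_n}_2).
\]
Write $D_tU=-ig(W-1)-i(A-g)W$. Then \eqref{eq:system} and Gronwall's inequality bound $\nm{U_n}_2+\nm{W_n-1}_2$. So $U_n$ and $W_n-1$ are bounded in $L^\infty([0,T];H^1)$, and by \eqref{eq:system} their time derivatives are bounded in $L^\infty([0,T];L^2)$. The same is then true of $\xi_n$ and $Q_n$. These four sequences are therefore bounded and uniformly equicontinuous on $\R\times[0,T]$. By the Poisson formula, they are so on $\Pmb\times[0,T]$.

Normalize $h_n(\cdot,0)=\mathrm{id}$. The maps $h_n$ are uniformly bi-Lipschitz in $\al$ and uniformly Lipschitz in $t$, and
\[
\Psi_n(h_n(\al,t),t)=\Psi_0(\al-i/n)+\int_0^t\bar U_n(h_n(\al,t'),t')\,dt' .
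\]
The map $\Psi_0$ is uniformly continuous on $\Pmb$, because $\Psi_0'\to1$ at infinity. Hence the functions $\Psi_n(\cdot,t)-\Psi_n(\cdot,0)$ are uniformly bounded and uniformly equicontinuous on $\R\times[0,T]$. Each of them is a bounded holomorphic function by \eqref{eq:holo}, so these properties also extend to $\Pmb\times[0,T]$.

\smallskip
\textbf{Step 2: the limit is a solution.} Along a subsequence, $U_n,W_n,\xi_n,Q_n,\Psi_n$ and $\Pf_n$ converge locally uniformly on $\Pmb\times[0,T]$. The $H^1$ bounds persist. The formulas for $\xi$, $Q$ and $\Pf$ persist because $\Ph$ is weakly continuous. In $\Pm$ all $z$-derivatives converge as well. So $W\Psi'=1$ and \eqref{eq:holo} holds. This gives (1)--(3) of Definition \ref{def:solution} and the first two lines of \eqref{eq:Riem}.

Holomorphic $H^1$ functions vanish at infinity in $\Pmb$, so $(U,\Psi_t,\Psi')\to(0,0,1)$. By \eqref{eq:pressure}, $2(\Pf+gy)(z)$ is the Poisson integral of $|U(\cdot)-U(z)|^2$, evaluated at $z$. Differentiating,
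\[
2\partial_z\Pf(z)-ig=\frac i{2\pi}\int\frac{|U(z)-U(\beta)|^2}{(z-\beta)^2}\,d\beta .
\]
The right side is bounded by $\int|\delta U(z,\beta)|^2d\beta\leq4\nm{U'}_2^2$. If $U$ is a holomorphic Schwartz function, this last integral is at most $C(U)/|z|$. By density, it tends to zero as $z\to\infty$ in general.

\smallskip
\textbf{Step 3: the class $\SA$.} Let $g_n=g>0$, and take $I=[0,T]$. Property (a) follows from Step 1 and \eqref{eq:tame}, and (b) has been proved. We claim that if $\q_n(t_0)\to\q(t_0)$ in $\Hc$ for some $t_0$, then (c) holds for this $t_0$, and $\q_n(t)\to\q(t)$ in $\Hc$ for every $t$.

By \eqref{eq:delta}, composition with uniformly bi-Lipschitz maps is uniformly bounded on $\Hc$. It is also strongly continuous under locally uniform convergence of such maps, as one checks on the dense set of test functions. Normalize the flows to be the identity at $t_0$. By Theorem \ref{thm:Wu}(2), the sequences $\q_n\circ h_n$ and $h_n'-1$ are Cauchy in $\Hc$ and in $L^2$, uniformly in $t$. Composing with $h_n^{-1}$ shows that $\q_n(t)$ converges in $\Hc$. Its limit must be its weak limit $\q(t)$. Hence $\q_n\circ h_n\to\q\circ h$ and $h_n'-h'\to0$ in these spaces, uniformly in $t$. This proves the claim.

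The hypothesis of the claim holds at $t_0=0$. Indeed $u_n(0)\to u_0$ in $H^1$, so $\q_n(0)\to\q(0)$ in $L^2$, and the first three components are bounded in $H^1$ by Lemma \ref{lem:coeff}. Thus the hypothesis holds at every $t_0$, and so does (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: existence.} If $\rho(0)=0$, then $g=0$ and $U_0=0$, and the fluid at rest is a global solution. Otherwise take $g_n=g$ if $g>0$, and $g_n=\rho(0)^2/n$ if $g=0$. With gravity $g_n$, the shifted data $u_0^{1/n}$ have energy at most $2\Ec(0)$. Corollary \ref{cor:life} and Proposition \ref{prop:limit} now give (1), as well as the existence and the energy bound in (2).

\smallskip
\textbf{Step 2: uniqueness.} Let $u_1,u_2\in\SA$ have the same data. By continuity there is a largest $t_0$ such that they agree on $[0,t_0]$. Suppose $t_0<T$, and take approximating sequences at $t_0$ on a common interval $[t_0,t_1]$ with $t_1>t_0$. By (c), the vectors $\q$ of the two sequences have the same limit in $\Hc$ at $t_0$. Apply Theorem \ref{thm:Wu}(2) to their $n$-th terms and use (c) again. We obtain $\Fc(u_1,u_2)=0$ on $[t_0,t_1]$.

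So at each time $l$ is a translation, and $u_1=u_2\circ l$. Then $b_1=b_2\circ l$, that is, $\partial_th_1=\partial_th_2$. Hence $l=\mathrm{id}$ and $u_1=u_2$. By \eqref{eq:holo} and \eqref{eq:pressure}, $\Psi$ and $\Pf$ agree too. This contradicts the choice of $t_0$.

\smallskip
\textbf{Step 3: a short time bound.} Suppose that $T^*<\infty$ and that $B\leq M$ on some interval $[t_0,T^*)$, where $M\geq1$. Let $c_0$ be the universal constant in $|d\rho/dt|\leq c_0B\rho$, and put $R(t)=\rho(t_0)e^{2c_0M(t-t_0)}$. In this step, constants depend only on $M$, $g$ and $R(T^*+1)$. We claim that there are $C_*\geq1$ and $0<c_*\leq1$ with the following property. If $t_1\in[t_0,T^*)$, $x\geq C_*$, $\rho(t_1)\leq R(t_1)$ and $X(t_1)\leq x^2$, then
\begin{equation}\label{eq:step}
\rho(t)\leq R(t),\quad X(t)\leq(x+C_*)^2\qquad\text{for } t_1\leq t\leq t_1+c_*/x,\ \ t<T^*.
\end{equation}

Let $u_n$ be the smooth solution with data $u(t_1)^{1/n}$ at time $t_1$. By Lemma \ref{lem:shift}, it starts with $B\leq M$, $\rho\leq R(t_1)$ and $X\leq x^2$. Consider an interval $[t_1,t]\subset[t_1,t_1+c_*/x]$ on which $u_n$ exists and satisfies $B\leq2M$ and $X\leq4x^2$. There $\rho\leq R$, so $S\leq C_1x$ by \eqref{eq:tame}. By Theorem \ref{thm:apriori}, $u_n$ satisfies
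\[
B(t)\leq M+C_2c_*,\qquad X(t)\leq x^2+C_2x .
\]
In the second bound, the two passages between $X$ and $\Xt$ cost $O(MC_1x)$, and the growth of $\Xt$ costs $O(C_1^2x^2\cdot c_*/x)$. Choose $C_*=\max(1,C_2)$ and $c_*=\min(1,M/(2C_2))$. Then $B\leq3M/2$ and $X\leq2x^2$, which improves the assumed bounds. By continuity and Corollary \ref{cor:life}, $u_n$ exists and obeys these bounds on all of $[t_1,t_1+c_*/x]$.

By Proposition \ref{prop:limit}, a subsequence converges to a solution in $\SA$. By Step 2 it coincides with $u$ for $t<T^*$. Lemma \ref{lem:shift} now gives \eqref{eq:step}.

\smallskip
\textbf{Step 4: the blow up criterion.} Choose $x_0\geq C_*$ with $X(t_0)\leq x_0^2$. Apply \eqref{eq:step} successively, starting at $t_0$, with $x=x_0+jC_*$ for $j=0,1,2,\dots$. Since
\[
\sum_{j\geq0}\frac{c_*}{x_0+jC_*}=\infty,
\]
finitely many steps cover $[t_0,T^*)$. So $\rho$ and $X$ are bounded there, and by \eqref{eq:tame} so is $\Ec$. Step 1, applied at a time close enough to $T^*$, gives a solution in $\SA$ that lives beyond $T^*$. It agrees with $u$ on their common interval, and membership in $\SA$ is local in time. The two therefore join to a solution in $\SA$, contradicting the maximality of $T^*$. This proves (3).
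\end{proof}

\section{Appendix}\label{sec:appendix}

\begin{prop}
The following hold whenever the right sides are finite. In \eqref{eq:comm} and \eqref{eq:calderon}, $\Hil$ may be replaced by $\Ph$ or $\Pa$.
\begin{enumerate}[leftmargin=*]
\item For every $\al\in\R$,
\begin{equation}\label{eq:hardy}
\nm{\delta\phi(\al,\cdot)}_2\leq2\nm{\phi'}_2 .
\end{equation}
If $\phi$ is holomorphic, then so is $\delta\phi(\al,\cdot)$, and \eqref{eq:hardy} also holds for $\al\in\Pm$.
\item We have
\begin{align}
\nm{[m,\Hil]\phi}_\infty&\lesssim\nm{m'}_2\nm{\phi}_2, & \nm{[m,\Hil]\phi}_2&\lesssim\nm{m'}_2\nm{\phi}_1,\label{eq:comm}\\
\nm{[m,\Hil]\phi'}_2&\lesssim\nm{m'}_\infty\nm{\phi}_2, & \nm{[m,\Hil]\phi'}_2&\lesssim\nm{m'}_2\nm{\phi}_\infty .\label{eq:calderon}
\end{align}
\item If $(U,W)$ is a smooth state and $\phi\in H^1$, then
\begin{equation}\label{eq:interp}
\nm{\phi}_\infty^2\leq\nm{\phi/W}_2\nm{W\phi'}_2 .
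\end{equation}
If $\phi$ is holomorphic, the same bound holds for $\nm{\phi}_{\Hh}^2$.
\item For $\phi\in L^2$,
\begin{equation}\label{eq:half}
\sqrt2\,\nm{\Rl\phi}_2=\nm{\phi}_2+O(\nm{\Pa\phi}_2),
\end{equation}
and likewise for $\Ig\phi$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $\delta\phi=\int_0^1\phi'((1-\theta)\al+\theta\beta)\,d\theta$. The integrand has $L^2(d\beta)$ norm at most $\theta^{-1/2}\nm{\phi'}_2$, and it is holomorphic in $\beta$ when $\phi$ is.

(2) We have $[m,\Hil]\phi=\frac1{i\pi}\int\delta m\,\phi(\beta)\,d\beta$. So \eqref{eq:comm} follows from \eqref{eq:hardy}, by the inequalities of Cauchy--Schwarz and Minkowski. The bounds \eqref{eq:calderon} are the classical estimates for Calder\'on's first commutator \cite{Ca65}; both forms can be found in \cite[\S3]{Wu09}.

(3) Use $\nm{\phi}_\infty^2\leq\int|\phi||\phi'|$, and $\nm{\phi}_{\Hh}^2=\int i\phi'\bar\phi$ for holomorphic $\phi$.

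(4) If $\phi$ is holomorphic, then $\int\phi^2=0$, so $\Rl\phi$ and $\Ig\phi$ have equal norms. In general, apply this to $\Ph\phi$.
\end{proof}

\end{document}
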